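\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{On the stability in the rank metric of triangle groups and other Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Correcting a relation}

Suppose that some matrices satisfy the defining relations of a group up to a small error. Are they close to a representation of the group? This is Ulam's stability problem. When the size of a matrix is measured by its rank, the question is purely algebraic and makes sense over any field $k$.

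This metric entered group theory with the linear sofic groups of Arzhantseva and P\u{a}unescu (\cite{AP}). Elek and Grabowski (\cite{EG}) treated the commutation relation for unitary and for self-adjoint matrices. Bauer, Blachar and Greenfeld (\cite{BBG}) began a general study of stability and instability. We use the following definition. A finitely presented group $\langle S\mid R\rangle$ is \emph{rank stable} over $k$ if for every $\epsilon>0$ there is $\delta>0$ with this property: whenever matrices $A_s\in\GL_n(k)$, $s\in S$, satisfy $\rk(w(A)-1)\leq\delta n$ for all $w\in R$, the group has a representation $\varphi$ of dimension $n+e$, with $0\leq e\leq\epsilon n$, such that $\rk(\varphi(s)-A_s\oplus 1_e)\leq\epsilon n$ for all $s\in S$.

We settle the stability problem for cocompact Fuchsian groups, the main case of interest being that of the hyperbolic triangle groups
\[
\langle x_1,x_2,x_3\mid x_1^{m_1}=x_2^{m_2}=x_3^{m_3}=x_1x_2x_3=1\rangle .
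\]
Such a group has no nontrivial splitting, and its orbifold has no handle in which an error could be absorbed. Each generator must keep its order, so a correction has to involve all of them at once.

Fix integers $g\geq0$, $l\geq 0$ and $m_1,\dots,m_l\geq2$ with
\begin{equation}\label{hyp}
2-2g-\sum_{j=1}^l\Big(1-\frac1{m_j}\Big)<0 .
\end{equation}
Put
\[
\Pi=\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_l\mid x_j^{m_j}=1\rangle,\qquad
r=\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^l x_j ,
\]
and let $\Gamma$ be the quotient of $\Pi$ by the relation $r=1$. Let $S$ be the displayed set of generators. A field $k$ is \emph{large} (\cite{Pop}) if every finitely generated $k$-subalgebra of $k((t))$ has a $k$-homomorphism to $k$. Algebraically closed fields of any characteristic are large, and so are $\mathbb R$ and $\mathbb Q_p$.

\begin{thm}\label{main}
There is a constant $C$, depending only on $(g;m_1,\dots,m_l)$, with the following property. Let $k$ be a large field, and let $A_s\in\GL_n(k)$, $s\in S$, satisfy
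\[
\rk(r(A)-1)\leq\rho,\qquad \rk(A_{x_j}^{m_j}-1)\leq\rho\quad(1\leq j\leq l).
\]
Then there are an integer $0\leq e\leq C\rho$ and a representation $\varphi:\Gamma\to\GL_{n+e}(k)$ such that $\rk(\varphi(s)-A_s\oplus1_e)\leq C\rho$ for all $s\in S$. In particular, $\Gamma$ is rank stable over $k$.
\end{thm}

The bound is linear in the error and independent of $n$ and $k$. The characteristic of $k$ may divide the $m_j$. We deduce the theorem from a stronger statement: the value of $r$ can be prescribed at will, subject only to a determinant condition.

\begin{thm}\label{open}
There is a constant $C$, depending only on $(g;m_1,\dots,m_l)$, with the following property. Let $k$ be a large field, $\varphi:\Pi\to\GL_n(k)$ a representation, and $u\in\GL_n(k)$ a matrix with $\det u=\det\varphi(r)$. Put $\rho=\rk(u-\varphi(r))$. Then there are an integer $0\leq e\leq C\rho$ and a representation $\varphi':\Pi\to\GL_{n+e}(k)$ such that
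\[
\varphi'(r)=u\oplus1_e,\qquad \rk(\varphi'(s)-\varphi(s)\oplus1_e)\leq C\rho\quad(s\in S).
\]
\end{thm}

The proof adds to $\varphi$ the direct image of a rank one local system on a finite unramified cover of the orbifold. This local system is defined over $k((t))$, and the valuations of its monodromy are the periods of a discrete harmonic function. We couple it to $\varphi$ at a saddle point of that function, which multiplies $\varphi(r)$ by a prescribed transvection. The maximum principle then allows every other error to be pushed to infinity.

\subsection{Organization of the article}

In part \ref{diagrams} we describe representations of $\Pi$ as equivariant diagrams of vector spaces on a square tiling of the hyperbolic plane. Part \ref{heights} constructs the function with a saddle point (Proposition \ref{height}). The central step is in part \ref{modif}, where we modify the value of $r$ by one transvection (Proposition \ref{step}). Part \ref{conclusion} assembles the proofs of the two theorems and gives an application to amalgams.

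\subsection{Origins and links with existing work}

Allowing the dimension to grow slightly is known as flexible stability; see Becker and Lubotzky (\cite{BL}). The closest earlier theorem is that of Lazarovich, Levit and Minsky (\cite{LLM}), who prove that surface groups are flexibly stable in permutations. They cut and reglue branched covers, which a tuple of matrices does not provide. We know of no published result on the rank stability of hyperbolic triangle groups.

Several ideas used below come from elsewhere. Solving equations by power series along a real cohomology class is the principle of Novikov homology. Carrying a correction between two sheets along a path on which the difference of their heights increases is familiar from the spectral networks of Gaiotto, Moore and Neitzke (\cite{GMN}) and from the work of Kontsevich and Soibelman (\cite{KS}); we use no result of these papers. We do use the interior estimates of Courant, Friedrichs and Lewy (\cite{CFL}), the $st$-numberings of Lempel, Even and Cederbaum (\cite{LEC}), and Dieudonn\'e's count of transvections (\cite{Dieu}). Each is stated where it is needed.

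The method has limits. It does not reach finite fields or number fields, it uses (\ref{hyp}) in an essential way, and it enlarges the matrices.

\section{Representations as diagrams}\label{diagrams}

The group $\Gamma$ acts faithfully, properly and cocompactly on the hyperbolic plane $\mathbb H$, preserving the orientation. By Selberg's lemma it has a torsion-free normal subgroup $\Lambda$ of finite index $d$, which we fix. The closed surface $\Sigma=\Lambda\backslash\mathbb H$ has genus at least $2$.

\subsection{A square tiling}

Choose a simplicial triangulation of the closed surface $\Gamma\backslash\mathbb H$ having the cone points among its vertices. Colour the vertices black and the barycentres of the triangles white. Join each barycentre to the three vertices of its triangle, and erase the old edges. The surface is now a union of quadrilaterals, each of which we identify with a Euclidean unit square. Lift this tiling to $\mathbb H$. The flat metric defines a $\Gamma$-invariant conformal structure, and from now on we use this structure on $\mathbb H$ and $\Sigma$.

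Let $N\geq3$ be odd, and cut each unit square into $N^2$ small squares. The colouring extends to the corners of the small squares, so that every side has one black end and one white end. Let $\mathcal G=\mathcal G_N$ be the dual graph. Its \emph{vertices} are the small squares, identified with their centres, and its \emph{edges} are their sides.

\begin{defi}
A \emph{half-edge} at a vertex $z$ is a side of the square $z$, and an \emph{angle} at $z$ is a corner of it; both are regarded as attached to $z$. An angle has the colour of its corner. A half-edge at $z$ is \emph{positive} if the oriented boundary of $z$ runs along it from black to white, and \emph{negative} otherwise.
\end{defi}

Every edge has one positive and one negative half-edge. Every half-edge has one black and one white angle. Every angle belongs to one positive and one negative half-edge. A black angle and a white angle at the same vertex belong to exactly one common half-edge. The group $\Gamma$ preserves all this structure and acts freely on vertices, edges, half-edges and angles.

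The finite graph $\Gamma\backslash\mathcal G$ is connected and has no loop. It is also $2$-connected. Indeed, two consecutive neighbours of a vertex can be joined without using that vertex, by going round their common corner.

\subsection{Diagrams}

\begin{defi}
A \emph{diagram} $M$ over a field is a $\Gamma$-equivariant family of finite-dimensional vector spaces $M_z$ and $M_c$, indexed by the small squares $z$ and by their corners $c$, together with equivariant isomorphisms
\[
M_c\longrightarrow M_z\quad(c\text{ a black corner of }z),\qquad
M_z\longrightarrow M_c\quad(c\text{ a white corner of }z),
\]
called its \emph{structure maps}.
\end{defi}

Let $\varepsilon$ be an edge, with black end $b$ and white end $w$. Let $z_+$ and $z_-$ be the vertices of its positive and negative half-edges. Write $I_\pm:M_b\to M_{z_\pm}$ and $J_\pm:M_{z_\pm}\to M_w$ for the structure maps. The \emph{holonomy} of $M$ at $\varepsilon$ is
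\[
(J_-I_-)^{-1}J_+I_+\in\GL(M_b).
\]
Fix an edge $\varepsilon_0$, with black end $b_0$. We say that $M$ is \emph{flat outside $\varepsilon_0$} if its holonomy is trivial at every edge not in $\Gamma\varepsilon_0$.

\begin{lem}\label{dictionary}
Diagrams that are flat outside $\varepsilon_0$ correspond to representations of $\Pi$ on $M_{b_0}$, in such a way that $r$ acts by the holonomy at $\varepsilon_0$. Each $s\in S$ acts by an element of $\Gamma$ followed by at most $\ell$ structure maps or their inverses, taken along a path. The element, the path and $\ell$ do not depend on $M$.
\end{lem}

\begin{proof}
Join the centre of each small square to its four corners. This cuts $\mathbb H$ into quadrilaterals $(b,z_+,w,z_-)$, one for each edge. Remove the interiors of those belonging to $\Gamma\varepsilon_0$, and call the remaining complex $Y$. A diagram that is flat outside $\varepsilon_0$ is the same as a $\Gamma$-equivariant local system on $Y$, that is, a representation of the orbifold fundamental group of $\Gamma\backslash Y$ based at $b_0$.

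The orbifold $\Gamma\backslash Y$ is a deformation retract of the orbifold $\Gamma\backslash\mathbb H$ with one ordinary point removed. Its fundamental group therefore has the presentation $\Pi$, where $r$ can be taken to be the boundary of the missing quadrilateral, with either orientation. Finally, represent each generator by an element $\gamma\in\Gamma$ and a path from $\gamma b_0$ to $b_0$ in the $1$-skeleton of $Y$.
\end{proof}

\subsection{Enlargements}

\begin{defi}
An \emph{enlargement of size $e$} of a diagram $M$ is a diagram $M'$ whose spaces decompose equivariantly as $M'_\bullet=M_\bullet\oplus M''_\bullet$, with $\dim M''_\bullet=e$, and such that the component from $M$ to $M$ of each structure map of $M'$ is the corresponding structure map of $M$.
\end{defi}

An enlargement of an enlargement is again an enlargement, and the sizes add.

\begin{lem}\label{close}
Let $M'$ be an enlargement of size $e$ of $M$, both being flat outside $\varepsilon_0$. The associated representations satisfy $\rk(\varphi'(s)-\varphi(s)\oplus1_e)\leq(2\ell+1)e$ for $s\in S$.
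\end{lem}

\begin{proof}
A structure map of $M'$ differs by rank at most $2e$ from a block diagonal isomorphism whose first block is the structure map of $M$. The same then holds for the inverses. Elements of $\Gamma$ act block diagonally. So $\varphi'(s)$ differs by rank at most $2\ell e$ from $\varphi(s)\oplus T$ for some $e\times e$ matrix $T$.
\end{proof}

\section{A height function}\label{heights}

\subsection{Statement}

A function $f$ on $\mathbb H$, or on the vertices of $\mathcal G$, has \emph{periods} $\psi\in\Hom(\Lambda,\mathbb R)$ if $f(\lambda z)=f(z)+\psi(\lambda)$ for all $\lambda\in\Lambda$ and all $z$.

\begin{prop}\label{height}
For $N$ large enough, there are a function $h$ on the vertices of $\mathcal G_N$, with values in $3\mathbb Z$, and a vertex $z_0$, such that:
\begin{enumerate}
\item[(i)] $h$ has periods $\psi$ for some homomorphism $\psi:\Lambda\to3\mathbb Z$;
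\item[(ii)] $h$ takes different values at adjacent vertices, and every vertex has both a higher and a lower neighbour;
\item[(iii)] $h(z_0)=0$, and the four neighbours of $z_0$, in cyclic order, are alternately higher and lower than $z_0$;
\item[(iv)] for each $\gamma\in\Gamma\setminus\Lambda$, every vertex is the origin of an infinite path along which $h\circ\gamma-h$ is nondecreasing and unbounded.
\end{enumerate}
\end{prop}

\subsection{Discrete harmonic functions}

A function on the vertices is \emph{harmonic} if each value is the mean of the four neighbouring values. Among the functions with given periods $\psi$, the harmonic ones are those that minimize the energy
\[
\sum_{\{z,z'\}\text{ edge of }\mathcal G\ \mathrm{mod}\ \Lambda}(f(z)-f(z'))^2 .
\]
Since $\Lambda\backslash\mathcal G$ is finite and connected, there is such a function $f_{N,\psi}$, unique up to a constant. Modulo constants it depends linearly on $\psi$. If $\psi$ is rational, it can be taken to have rational values. Likewise, Hodge theory on $\Sigma$ gives a harmonic function $f_\psi$ on $\mathbb H$ with periods $\psi$, unique up to a constant.

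\begin{lem}\label{converge}
As $N\to\infty$, the difference quotients of $f_{N,\psi}$ of each order $\geq1$ converge to the corresponding derivatives of $f_\psi$, locally uniformly in the interior of each unit square.
\end{lem}

\begin{proof}
Compare $f_{N,\psi}$ with the restriction of a fixed Lipschitz function with periods $\psi$. The energy of the latter has $O(N^2)$ terms, each $O(N^{-2})$. So the energies of the $f_{N,\psi}$ are bounded.

Away from the corners of the unit squares, $\mathcal G_N$ is locally a square lattice of mesh $1/N$. In a flat chart, the first difference quotients of $f_{N,\psi}$ are discrete harmonic and bounded in $L^2$. By \cite{CFL}, Part I, \S4, discrete harmonic functions that are bounded in $L^2$ on a plane domain have difference quotients of every order bounded on compact subsets, independently of the mesh.

After normalizing the constants, every subsequence therefore has a further subsequence that converges, with all difference quotients, on the complement of the corners. The limit is harmonic and has periods $\psi$. By Fatou's lemma it has finite Dirichlet integral near each corner, so it extends harmonically across the corners. Hence it equals $f_\psi$ up to a constant.
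\end{proof}

\begin{lem}\label{saddle}
For $N$ large there are a vertex $z_0$ and a nonempty open set of periods $\psi\in\Hom(\Lambda,\mathbb R)$ for which $f_{N,\psi}$ is alternately higher and lower at the neighbours of $z_0$ than at $z_0$.
\end{lem}

\begin{proof}
Let $\zeta=x+iy$ be the flat coordinate in one unit square. The differentials $df_\psi$ are exactly the real parts of the holomorphic forms $F(\zeta)\,d\zeta$ on $\Sigma$. The genus is at least $2$, and two independent forms have a nonzero Wronskian. So there is an interior point $p$ at which $(F(p),F'(p))$ takes every value in $\mathbb C^2$. The map
\[
\psi\longmapsto(\partial_xf_\psi,\partial_yf_\psi,\partial_x^2f_\psi)(p)
=(\operatorname{Re}F(p),-\operatorname{Im}F(p),\operatorname{Re}F'(p))
\]
is thus onto $\mathbb R^3$.

Let $z_0$ be a small square containing $p$. By Lemma \ref{converge}, for $N$ large the map remains onto when the derivatives are replaced by centred difference quotients at $z_0$. Choose $\psi$ with image $(0,0,1)$. The two horizontal neighbours of $z_0$ then have the same value, higher than that at $z_0$. The two vertical neighbours also have the same value, which is lower by harmonicity. These strict inequalities are open conditions on $\psi$.
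\end{proof}

\subsection{Proof of Proposition \ref{height}}

Fix $N$ and $z_0$ as in Lemma \ref{saddle}. Call an edge \emph{level} if $f_{N,\psi}$ takes the same value at its two ends for every $\psi$. Since $\Lambda$ is normal, $\Gamma$ permutes the level edges. No edge at $z_0$ is level.

By Hurwitz's theorem, a nontrivial automorphism of a compact Riemann surface of genus at least $2$ acts nontrivially on its first homology (\cite{FK}, V.3). So $\Gamma/\Lambda$ acts faithfully on $\Hom(\Lambda,\mathbb R)$. Avoiding finitely many proper subspaces, choose a rational $\psi$ in the open set of Lemma \ref{saddle} such that no element of $\Gamma\setminus\Lambda$ fixes $\psi$, and such that $f=f_{N,\psi}$ separates the ends of every edge that is not level. Take $f$ with rational values.

The function $f$ satisfies (iv). Indeed, $D=f\circ\gamma-f$ is harmonic and has nonzero periods, so it is not constant. From any vertex we can therefore walk, keeping $D$ constant, to a vertex having a neighbour where $D$ is different. By harmonicity that vertex has a neighbour where $D$ is larger. Step to it and repeat. The increments of $D$ along edges take finitely many values, so $D$ is unbounded on this path.

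It remains to break the ties on level edges. The theorem of \cite{LEC} says that, given an edge of a finite $2$-connected graph, one can number the vertices injectively so that every vertex other than the two ends of that edge has both a higher and a lower neighbour. Apply it to $\Gamma\backslash\mathcal G$ and to the image of an edge at $z_0$. View the numbering as a $\Gamma$-invariant function $\kappa$ on $\mathcal G$, and put $h=f+\delta\kappa$, where $\delta>0$ is rational and so small that all strict inequalities of $f$ along edges persist.

Then $h\circ\gamma-h=f\circ\gamma-f$, so (iv) still holds. Adjacent vertices have different heights, because $\Gamma\backslash\mathcal G$ has no loop. A vertex having an edge that is not level has a higher and a lower neighbour, by harmonicity of $f$. A vertex whose four edges are level does not lie over an end of the chosen edge, and $\kappa$ provides the two neighbours. Finally, subtract $h(z_0)$ and multiply by a suitable positive integer. \qed

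\medskip
From now on we fix $N$, $h$, $\psi$ and $z_0$. Let $\sigma_0$ be a positive half-edge at $z_0$, and take for $\varepsilon_0$ its edge. These choices depend only on $\Gamma$.

\section{Modifying the holonomy by a transvection}\label{modif}

\subsection{Statement}

A \emph{transvection} is an automorphism $1+\xi\eta$, where $\xi$ is a nonzero vector, $\eta$ is a nonzero linear form, and $\eta(\xi)=0$.

\begin{prop}\label{step}
Let $M$ be a diagram over a large field $k$, flat outside $\varepsilon_0$, with holonomy $u$ at $\varepsilon_0$. Let $u'\in\GL(M_{b_0})$ be such that $u^{-1}u'$ is a transvection. Then $M$ has an enlargement of size $d$ that is flat outside $\varepsilon_0$ and has holonomy $u'\oplus1$ at $\varepsilon_0$.
\end{prop}

We first construct the enlargement over $K=k((t))$, whose valuation we denote by $\nu$. All families below are $\Gamma$-equivariant.

\subsection{The auxiliary representation}

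Let $W$ be the representation of $\Gamma$ over $K$ induced from the character $\lambda\mapsto t^{-\psi(\lambda)}$ of $\Lambda$. Choose representatives $\gamma_1=1,\gamma_2,\dots,\gamma_d$ of $\Gamma/\Lambda$. Then $W$ has a basis $w_i=\gamma_iw_1$, with $\lambda w_1=t^{-\psi(\lambda)}w_1$. We call the indices $i$ \emph{sheets}, and put $h_i=h\circ\gamma_i^{-1}$. By Proposition \ref{height}(iv), for $i\neq j$ every vertex is the origin of a path along which $h_i-h_j$ is nondecreasing and unbounded.

The spaces of the enlargement will be $E_\bullet=(M_\bullet\otimes_kK)\oplus W$. We start from the structure maps of $M$, extended by the identity of $W$.

\subsection{The equations}

For each angle $\theta$ at a vertex $z$ we shall choose $P_\theta\in\GL(E_z)$. If $\theta$ is black, we apply $P_\theta$ after the structure map into $E_z$. If $\theta$ is white, we apply it before the structure map out of $E_z$. For a half-edge $\sigma$ with black angle $\theta$ and white angle $\theta'$, put
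\[
Y_\sigma=P_{\theta'}P_\theta .
\]
Let $u_\varepsilon$ be the holonomy wanted on $M_b$: it is $u'$ at $\varepsilon_0$, the translate of $u'$ on $\Gamma\varepsilon_0$, and $1$ elsewhere. With the notation of part \ref{diagrams}, define the $k$-linear isomorphisms
\[
G_\varepsilon=J_+^{-1}J_-:M_{z_-}\to M_{z_+},\qquad
G'_\varepsilon=I_-u_\varepsilon I_+^{-1}:M_{z_+}\to M_{z_-}.
\]
If $\sigma_\pm$ are the half-edges of $\varepsilon$, the new holonomy at $\varepsilon$ is $u_\varepsilon\oplus1$ exactly when
\begin{equation}\label{balance}
Y_{\sigma_+}=(G_\varepsilon\oplus1)\,Y_{\sigma_-}\,(G'_\varepsilon\oplus1).
\end{equation}
Call a family of endomorphisms indexed by the half-edges \emph{balanced} if it satisfies (\ref{balance}) on every edge. This is a linear condition.

We have $G_\varepsilon G'_\varepsilon=1$ outside $\Gamma\varepsilon_0$, while
\[
G_{\varepsilon_0}G'_{\varepsilon_0}=I_+u^{-1}u'I_+^{-1}=1+\xi\eta
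\]
is a transvection of $M_{z_0}$. So we obtain a balanced family $T$ by putting $T_{\sigma_0}=(1+\xi\eta)\oplus1$, and $T_\sigma=1$ outside $\Gamma\sigma_0$.

\subsection{Valuations}

A basis $(e_a)$ with integer weights $n_a$ defines a valuation $\nu(\sum c_ae_a)=\min_a(\nu(c_a)+n_a)$. Linear maps get the operator valuation, for which $\nu(AB)\geq\nu(A)+\nu(B)$.

Choose equivariantly a $k$-basis of each $M_z$. At $z_0$, take the first vector to be $\xi$, with weight $1$. Take the second with $\eta$-value $1$, and give it weight $-1$. Take the others in $\ker\eta$, with weight $0$. Thus $\nu(\xi)=\nu(\eta)=1$. Outside $\Gamma z_0$, all weights are $0$. Then
\begin{equation}\label{loss}
\text{every $k$-linear map $M_z\to M_{z'}$ has valuation at least $-2$.}
\end{equation}
In $E_z$, give $w_i$ the weight $h_i(z)$.

The maps $\gamma:E_z\to E_{\gamma z}$ preserve valuations. Indeed, if $\gamma\gamma_i=\gamma_j\lambda$, then $\gamma w_i=t^{-\psi(\lambda)}w_j$ has at $\gamma z$ the valuation $-\psi(\lambda)+h(\lambda\gamma_i^{-1}z)=h_i(z)$. So an equivariant family has a valuation, namely the minimum over the finitely many orbits.

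\subsection{Admissible families}

For a sheet $i$, a half-edge at $z$ is \emph{ascending} or \emph{descending} according as $h_i$ is higher or lower at the other end of its edge than at $z$.

\begin{defi}
The pair $(z,i)$ is of \emph{type A} if some black angle at $z$ has both of its half-edges ascending for $i$. It is of \emph{type B} if some white angle at $z$ has both of its half-edges descending for $i$.
\end{defi}

The types are $\Gamma$-invariant. No pair has both types, because a black and a white angle share a half-edge. By Proposition \ref{height}(iii), the pair $(z_0,1)$ has neither type.

\begin{defi}
A family $X=(X_\theta)$ indexed by the angles, with
\[
X_\theta=\begin{pmatrix}0&\alpha_\theta\\ \beta_\theta&\omega_\theta\end{pmatrix}\in\End\big((M_z\otimes K)\oplus W\big),
\]
is \emph{admissible} if:
\begin{enumerate}
\item[(a)] for $\theta$ white, $\alpha_\theta(w_i)=0$ unless $(z,i)$ is of type A;
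\item[(b)] for $\theta$ black, the $w_i$-component of $\beta_\theta$ is zero unless $(z,i)$ is of type B.
\end{enumerate}
\end{defi}

For a family $X$ indexed by the angles, put $(\partial X)_\sigma=X_\theta+X_{\theta'}$, where $\theta,\theta'$ are the two angles of $\sigma$. An \emph{error} is a family $R_\sigma\in\End(E_z)$, indexed by the half-edges, whose upper left blocks are zero. Let $\pi$ be the error supported on $\Gamma\sigma_0$ whose value at $\sigma_0$ is the coordinate projector onto $Kw_1$.

\subsection{The linear problem}

\begin{lem}\label{linear}
There is a $K$-linear map associating with each error $R$ an admissible family $L(R)$ and a scalar $c(R)$, such that $\nu(L(R))\geq\nu(R)$ and
\[
R+\partial L(R)+c(R)\pi
\]
is balanced.
\end{lem}

\begin{proof}
Every error is a finite sum of \emph{elementary} errors, each of valuation at least $\nu(R)$. By this we mean the equivariant family generated by a single block at a single half-edge, the block lying in
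\[
\Hom(Kw_i,M_z\otimes K),\qquad\Hom(M_z\otimes K,Kw_i)\qquad\text{or}\qquad\Hom(Kw_j,Kw_i).
\]
It suffices to give a linear rule for each orbit of blocks. We move the block by two operations, performed on its whole orbit at once.

A \emph{turn} through an angle $\theta$ of $\sigma$ adds $\partial X$, where $X_\theta$ is the negative of the block. The block disappears from $\sigma$ and reappears, with opposite sign, on the other half-edge of $\theta$. Its valuation does not change.

A \emph{crossing} moves the block to the other half-edge of the same edge, by subtracting a balanced family. By (\ref{balance}), the block changes sign. In the first case it is also composed with $G_\varepsilon^{\pm1}$, and in the second with $(G'_\varepsilon)^{\pm1}$.

\emph{Blocks in $\Hom(Kw_i,M_z\otimes K)$.} We first bring the block, by admissible turns, to a half-edge that is descending for $i$. Suppose that it lies on an ascending one. If the other half-edge of its black angle is descending, we turn through that angle, which is always admissible. If not, $(z,i)$ is of type A. All turns are then admissible, and we turn until we reach a descending half-edge, which exists by Proposition \ref{height}(ii).

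Now we cross. The weight of $w_i$ falls by at least $3$, so by (\ref{loss}) the valuation of the block rises by at least $1$. We repeat this indefinitely.

\emph{Blocks in $\Hom(M_z\otimes K,Kw_i)$.} We proceed in the same way towards ascending half-edges. Turns through white angles are always admissible. If the block lies on a descending half-edge and the white turn leads to another descending one, then $(z,i)$ is of type B and all turns are admissible. Each crossing raises the weight of $w_i$ by at least $3$, and hence the valuation of the block by at least $1$.

\emph{Blocks in $\Hom(Kw_j,Kw_i)$ with $i\neq j$.} All turns are admissible. A block $w_j\mapsto aw_i$ has valuation $\nu(a)+h_i(z)-h_j(z)$ at $z$, and moving it only changes the sign of $a$. We move it along a path on which $h_i-h_j$ is nondecreasing and unbounded.

In these three cases the valuation of the block never decreases and tends to infinity. The families used in the turns therefore sum to an admissible family $L(R)$ with $\nu(L(R))\geq\nu(R)$. The balanced families form a closed subspace, so $R+\partial L(R)$ is balanced. We put $c(R)=0$.

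\emph{Blocks in $\End(Kw_i)$.} Replacing the block by a translate, we may assume $i=1$. We move it along a finite path to $\sigma_0$. Its valuation does not change, and it becomes a multiple of $\pi$, which we cancel by the choice of $c(R)$.
\end{proof}

\subsection{The nonlinear problem}

Let $\theta_0$ and $\theta_0'$ be the black and the white angle of $\sigma_0$. Let $w_1^*$ be the first coordinate form on $W$. Define a family $Z$, supported on the orbits of these two angles, by
\[
Z_{\theta_0'}=\begin{pmatrix}0&\xi w_1^*\\0&0\end{pmatrix},\qquad
Z_{\theta_0}=\begin{pmatrix}0&0\\w_1\eta&0\end{pmatrix}.
\]
Since $h_1(z_0)=0$, we have $\nu(Z)=1$. We look for $P_\theta$ in the form $1+Z_\theta+X_\theta$, with $X$ admissible.

\begin{lem}\label{corner}
Let $X$ be admissible, and let $\sigma$ be a half-edge with black angle $\theta$ and white angle $\theta'$. The upper left block of $(Z+X)_{\theta'}(Z+X)_\theta$ is $\xi\eta$ if $\sigma=\sigma_0$, and zero if $\sigma\notin\Gamma\sigma_0$.
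\end{lem}

\begin{proof}
This block is a sum, over the sheets $i$, of composites $M_z\otimes K\to Kw_i\to M_z\otimes K$. If $(z,i)$ is not a translate of $(z_0,1)$, only $X$ contributes. A nonzero composite would then force $(z,i)$ to be of both types, which is impossible. The pair $(z_0,1)$ has neither type, so there only $Z$ contributes. It contributes only for $(\theta,\theta')=(\theta_0,\theta_0')$, and then gives $\xi\eta$.
\end{proof}

Let $Q(X)$ be the error obtained from the products $(Z+X)_{\theta'}(Z+X)_\theta$ by deleting their upper left blocks. By Lemma \ref{corner},
\[
Y=T+\partial Z+Q(X)+\partial X .
\]
Consider the map
\[
X\longmapsto L(\partial Z+Q(X))
\]
on the complete space of admissible families with $\nu(X)\geq1$. By Lemma \ref{linear} it sends this space to itself. It is a contraction, because $\nu(Q(X)-Q(X'))\geq\nu(X-X')+1$. Let $X$ be its fixed point, and put $c=c(\partial Z+Q(X))$. Since $T$ is balanced, we conclude that
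\begin{equation}\label{almost}
Y+c\pi\ \text{ is balanced.}
\end{equation}
Moreover $\nu(P_\theta-1)\geq1$, so every $P_\theta$ is invertible. The upper left block of $P_\theta$ is the identity.

\subsection{The determinant}

\begin{lem}
The scalar $c$ is zero.
\end{lem}

\begin{proof}
Every angle belongs to one positive and one negative half-edge. Taking products over $\Gamma$-orbits, we get
\[
\prod_{\sigma\ \mathrm{positive}}\det Y_\sigma=\prod_\theta\det P_\theta=\prod_{\sigma\ \mathrm{negative}}\det Y_\sigma .
\]
For every edge, $\det(G_\varepsilon G'_\varepsilon)=1$. So by (\ref{almost}) the two outer products are also equal when $Y$ is replaced by $Y+c\pi$. This replacement changes only the factor at $\sigma_0$. Since $\pi_{\sigma_0}$ has rank one, we obtain
\[
\det Y_{\sigma_0}=\det(Y_{\sigma_0}+c\pi_{\sigma_0})=\det Y_{\sigma_0}\cdot\big(1+c\tr(\pi_{\sigma_0}Y_{\sigma_0}^{-1})\big).
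\]
The trace is a diagonal entry of $Y_{\sigma_0}^{-1}$, and $\nu(Y_{\sigma_0}^{-1}-1)\geq1$. It is therefore congruent to $1$ modulo $t$, and $c=0$.
\end{proof}

Thus $Y$ satisfies (\ref{balance}), and we have the required enlargement over $K$.

\subsection{Return to the ground field}

Let $\mathcal R\subset K$ be the $k$-algebra generated by $t^{\pm1}$ and by the entries of the matrices $P_\theta^{\pm1}$, with $\theta$ running over representatives of the orbits of angles. It is finitely generated. The action of $\Gamma$ on $W$, the new structure maps and their inverses are all defined over $\mathcal R$. Since $k$ is large, there is a $k$-homomorphism $\mathcal R\to k$. Specializing along it preserves invertibility, equivariance, the components from $M$ to $M$, and the equations (\ref{balance}). This proves Proposition \ref{step}. \qed

\section{Stability}\label{conclusion}

\subsection{Proof of Theorem \ref{open}}

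We may assume $\rho\geq1$. Dieudonn\'e's theorem (\cite{Dieu}) states that an element $v\in\SL_n(k)$ with $\rk(v-1)=\rho$ is a product of at most $\rho+1$ transvections. So we can write
\[
u=\varphi(r)\,\tau_1\cdots\tau_q,\qquad q\leq\rho+1,
\]
where the $\tau_a$ are transvections.

Let $M$ be the diagram associated with $\varphi$ by Lemma \ref{dictionary}. Apply Proposition \ref{step} $q$ times, using at step $a$ the transvection $\tau_a\oplus1$. We obtain an enlargement of $M$ of size $e=qd\leq2d\rho$, flat outside $\varepsilon_0$, with holonomy $u\oplus1_e$. The associated representation $\varphi'$ satisfies $\varphi'(r)=u\oplus1_e$. Lemma \ref{close} gives the bound on the generators, with $C=2d(2\ell+1)$. \qed

\subsection{Proof of Theorem \ref{main}}

Again we may assume $\rho\geq1$. The kernel of $A_{x_j}^{m_j}-1$ is stable under $A_{x_j}$ and has codimension at most $\rho$. Replace $A_{x_j}$ by the matrix that agrees with it on this kernel and is the identity on a complement. This changes $A_{x_j}$ by rank at most $\rho$, and the new matrix has order dividing $m_j$. We get a representation $\varphi_0$ of $\Pi$ with $\rk(\varphi_0(r)-1)\leq(l+1)\rho$.

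Put $\varphi_1=\varphi_0\oplus(\det\varphi_0)^{-1}$. Then $\det\varphi_1(r)=1$ and $\rk(\varphi_1(r)-1)\leq(l+2)\rho$. Theorem \ref{open}, applied to $\varphi_1$ and $u=1$, gives a representation of $\Pi$ that kills $r$, that is, a representation of $\Gamma$. The added dimension and the ranks of all the changes are bounded by a constant multiple of $\rho$. \qed

\subsection{Application to amalgams}

Since Theorem \ref{open} allows any target $u$, stability is preserved when a punctured hyperbolic orbifold is attached along an arbitrary element.

\begin{cor}
Let $k$ be a large field, $H$ a finitely presented group that is rank stable over $k$, and $w\in H$. Then the quotient of the free product $H*\Pi$ by the relation $r=w$ is rank stable over $k$.
\end{cor}

\begin{proof}
Consider a sequence of approximate representations, of sizes $n$, whose errors have rank $o(n)$. Using the stability of $H$, correct the generators of $H$ to a representation $\varphi_H$, and pad the other matrices by the identity. Correct the matrices of the $x_j$ as above, to get a representation $\varphi$ of $\Pi$ on the same space. Add to $\varphi_H$ and to $\varphi$ the inverses of their respective determinants.

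Now $\varphi(r)$ and $\varphi_H(w)$ have determinant $1$ and differ by rank $o(n)$. Apply Theorem \ref{open} with $u=\varphi_H(w)$, and let $H$ act trivially on the added coordinates. All the changes, and the added dimension, are $o(n)$.
\end{proof}

\subsection{Open problem}

The field $k$ is assumed large only in order to specialize a solution found over $k((t))$. Are the hyperbolic triangle groups rank stable over $\mathbb Q$ and over finite fields?

\end{document}
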